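\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{prop*}{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\covers}{\leq_{{\scriptscriptstyle \overset{\twoheadrightarrow}{X}}}}

\begin{document}

\title{Stallings Graphs, Algebraic Extensions\\ and Commutators in $\F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parzanchevski and Puder disproved a conjecture of Miasnikov, Ventura and
Weil by showing that the core graph of $\langle a^2b^2\rangle$ maps onto
that of its free extension $\langle a^2b^2,ab\rangle$ in every basis of
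$\F_2$. We give a short proof of this result, which counts the signed
crossings of a single edge by a commutator. It requires no foldings, no
description of primitive words and no case analysis.
\end{abstract}

\section{Introduction}

Let $H\leq J$ be subgroups of a finitely generated free group $\F$. One
calls $J$ an \emph{algebraic extension} of $H$, and writes
$H\leq_{alg}J$, when no proper free factor of $J$ contains $H$. The notion
goes back to Takahasi \cite{Tak51}, and is surveyed in \cite{MVW07}.

A choice of basis $X$ for $\F$ turns the inclusion $H\leq J$ into a
morphism $\Gamma_X(H)\to\Gamma_X(J)$ of \emph{Stallings core graphs}
\cite{Sta83,KM02}. Following \cite{PP14}, we say that $H$
\emph{$X$-covers} $J$, in symbols $H\covers J$, when this morphism is
surjective. An algebraic extension has this property whichever basis is
chosen \cite[Prop.~3.7]{MVW07}, and Miasnikov, Ventura and Weil proposed
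that no other extension does.

\begin{conjecture*}[{\cite[\S5(1)]{MVW07}}]
An extension $H\leq J$ in $\F$ which satisfies $H\covers J$ for all bases
$X$ of $\F$ is algebraic.
\end{conjecture*}

Our purpose is to give a simple proof of the following result of
Parzanchevski and Puder \cite[Prop.~4.1]{PP14}, which refutes the
conjecture.

\begin{prop*}[Prop.~\ref{prop:main}]
In $\F_2=\F(a,b)$, the subgroup $H=\langle a^2b^2\rangle$ $X$-covers
$J=\langle a^2b^2,ab\rangle$ for all bases $X$, although the extension
$H\leq J$ is not algebraic.
\end{prop*}

The proof in \cite{PP14} first works out the shape of the bases of $\F_2$,
including the monotonicity of cyclically reduced primitive words. It then
follows the folding and trimming of a loop labeled $u^2v^2$, for an
arbitrary basis $\{u,v\}$, through a series of cases. Kolodner
\cite{Kol21} later found a different counterexample, valid in higher rank
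as well, which he verifies by a recursive decomposition of homomorphisms
into cancellation types. Mijares and Ventura \cite{MV21} study extensions
that are covers in all bases in their own right, quoting both examples. We
know of no proof of the proposition other than the original one.

The proof below never determines the two core graphs. It rests on the fact
that $J$ contains $a^2b^2(ab)^{-2}$, which is conjugate to
$[a,b]=aba^{-1}b^{-1}$. If $H$ did not cover $J$, some edge of
$\Gamma_X(J)$ would be crossed, counting with signs, zero times by $a^2b^2$
and once by $ab$, hence twice by this element. However, in any basis this
element is conjugate to a word in which no letter occurs twice with the
same sign. The ingredients are classical: the statement about commutators
is Nielsen's \cite{Nie17}, and the edge is found by the usual spanning tree
argument for free factors (see \cite{KM02,MVW07}). Our contribution is the
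observation that together they prove the proposition.

\medskip
Section \ref{sec:graphs} defines the crossing number of an edge, and
Section \ref{sec:comm} bounds it for commutators of bases. The proposition
is deduced in Section \ref{sec:main}, and Section \ref{sec:epilogue}
discusses the scope of the argument. Only textbook facts about free groups
are assumed; no result of \cite{PP14} is used.

\section{Stallings Graphs}\label{sec:graphs}

Fix a basis $X$ of $\F$ and a subgroup $J\leq\F$. The \emph{Schreier
graph} of $J$ has the cosets $Jg$ as vertices, the coset $J$ as basepoint,
and an edge labeled $x$ from $Jg$ to $Jgx$ for each coset $Jg$ and each
$x\in X$. Any word in $X\cup X^{-1}$, reduced or not, spells a unique path
from any given vertex: a letter $x$ crosses an $x$-edge forwards, and a
letter $x^{-1}$ crosses an $x$-edge backwards. The words representing
elements of $J$ are those which spell loops at the basepoint.

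The core graph $\Gamma_X(J)$ is the union of the non-backtracking loops at
the basepoint, the trivial loop included. For $H\leq J$, the morphism
$\Gamma_X(H)\to\Gamma_X(J)$ is induced by $Hg\mapsto Jg$. It takes the loop
spelled by a reduced word in $H$ to the loop spelled by the same word.

\begin{defn}
Let $e$ be an edge of $\Gamma_X(J)$ and let $g\in J$. Take any word
representing $g$, and the loop it spells at the basepoint of the Schreier
graph. The \emph{crossing number} $\phi_e(g)$ is the number of times this
loop crosses $e$ forwards, minus the number of times it crosses $e$
backwards.
\end{defn}

Inserting $xx^{-1}$ or $x^{-1}x$ into a word adds a step followed by its
reverse, so the choice of word is immaterial. Concatenation of loops shows
that $\phi_e\colon J\to\Z$ is a homomorphism.

\begin{lem}\label{lem:edge}
If $H\leq J$ and $H$ does not $X$-cover $J$, then $\Gamma_X(J)$ has an edge
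$e$ with $\phi_e(H)=0$ and $\phi_e(J)=\Z$.
\end{lem}

\begin{proof}
The image $\Delta$ of $\Gamma_X(H)$ is a proper connected subgraph of
$\Gamma_X(J)$ containing the basepoint. Extend a spanning tree of $\Delta$
to a spanning tree $T$ of $\Gamma_X(J)$. For each edge $e$ outside $T$, let
$\ell_e$ be the loop which runs in $T$ from the basepoint to the origin of
$e$, crosses $e$, and returns in $T$. If $e$ lies in $\Delta$, then so does
$\ell_e$.

Every non-backtracking loop at the basepoint is obtained from a product of
the loops $\ell_e^{\pm1}$ by deleting backtracks. Thus, if all the $\ell_e$
lay in $\Delta$, we would have $\Delta=\Gamma_X(J)$. Some edge $e$ therefore
lies neither in $T$ nor in $\Delta$. The reduced words in $H$ spell loops in
$\Delta$, so $\phi_e(H)=0$, while $\phi_e$ takes the value $1$ on the label
of $\ell_e$.
\end{proof}

\section{Commutators in $\F_2$}\label{sec:comm}

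We use the standard fact that elementary Nielsen transformations connect
any two bases of a finitely generated free group
\cite[Prop.~I.4.1]{LS77}. In rank two it says that any ordered basis is
obtained from any other by finitely many moves of the forms
\[
(u,v)\mapsto(v,u),\qquad (u,v)\mapsto(u^{-1},v),\qquad (u,v)\mapsto(uv,v).
\]
The next lemma is a well-known consequence, and we include its usual proof.

\begin{lem}[Nielsen \cite{Nie17}]\label{lem:nielsen}
For every basis $\{u,v\}$ of $\F_2=\F(a,b)$, the element $[a,b]$ is
conjugate to $[u,v]$ or to $[u,v]^{-1}$.
\end{lem}

\begin{proof}
Each move preserves the commutator up to conjugation and inversion:
\[
[v,u]=[u,v]^{-1},\qquad [u^{-1},v]=u^{-1}[u,v]^{-1}u,\qquad
[uv,v]=[u,v].\qedhere
\]
\end{proof}

\begin{lem}\label{lem:bound}
Let $J\leq\F_2$, and let $c\in J$ be conjugate in $\F_2$ to $[a,b]$. Then
$|\phi_e(c)|\leq1$ for every basis $X$ of $\F_2$ and every edge $e$ of
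$\Gamma_X(J)$.
\end{lem}

\begin{proof}
Let $X=\{u,v\}$. By Lemma \ref{lem:nielsen}, $c$ is represented by a word
$gkg^{-1}$ in $X\cup X^{-1}$, not necessarily reduced, where
$k=[u,v]^{\pm1}$. Since $c\in J$, we have $Jgk=Jg$. Hence the loop spelled
by $gkg^{-1}$ follows a path from $J$ to $Jg$, goes around a loop spelled
by $k$, and then retraces the first path. The first and last parts cancel
in $\phi_e(c)$. Each of $u,u^{-1},v,v^{-1}$ occurs just once in $k$, so the
middle part crosses $e$ at most once in each direction.
\end{proof}

\section{The counterexample}\label{sec:main}

\begin{prop}[{\cite[Prop.~4.1]{PP14}}]\label{prop:main}
In $\F_2=\F(a,b)$, the subgroup $H=\langle a^2b^2\rangle$ $X$-covers
$J=\langle a^2b^2,ab\rangle$ for all bases $X$, although the extension
$H\leq J$ is not algebraic.
\end{prop}

\begin{proof}
The elements $a^2b^2$ and $ab$ do not commute, so the free group $J$ has
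rank two. A generating pair of a free group of rank two is a basis
\cite[Prop.~I.2.7]{LS77}. Thus $H$ is itself a proper free factor of $J$,
and the extension is not algebraic.

Suppose that $H$ does not $X$-cover $J$ for some basis $X$, and let $e$ be
the edge given by Lemma \ref{lem:edge}. Then $\phi_e(a^2b^2)=0$, and since
$\phi_e(J)=\Z$, necessarily $\phi_e(ab)=\pm1$. The element
\[
c=a^2b^2(ab)^{-2}=a^2ba^{-1}b^{-1}a^{-1}=a\,[a,b]\,a^{-1}
\]
of $J$ therefore has $\phi_e(c)=\mp2$, contradicting Lemma \ref{lem:bound}.
\end{proof}

\section{Epilogue}\label{sec:epilogue}

The argument uses very little about the words $a^2b^2$ and $ab$. They are
the case $c=a[a,b]a^{-1}$, $w=ab$, $n=2$ of the following family of
counterexamples.

\begin{prop}\label{prop:family}
Let $c\in\F_2$ be conjugate to $[a,b]$, let $w\in\F_2$ be any element not
commuting with $c$, and let $n$ be an integer with $|n|\geq2$. Then
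$\langle cw^n\rangle$ is a proper free factor of $\langle c,w\rangle$, and
$X$-covers it for all bases $X$ of $\F_2$.
\end{prop}

\begin{proof}
As before, the non-commuting generators $cw^n$ and $w$ form a basis of
$\langle c,w\rangle$. If covering failed, Lemma \ref{lem:edge} would give
an edge $e$ with $\phi_e(cw^n)=0$ and $\phi_e(w)=\pm1$. Then
$|\phi_e(c)|=|n|\geq2$, contrary to Lemma \ref{lem:bound}.
\end{proof}

Some condition on $n$ is needed. For $c=[a,b]$, $w=ba$ and $n=1$ the
extension is $\langle ab\rangle\leq\langle ab,ba\rangle$, whose core graphs
in the basis $\{a,b\}$ have two and four edges, respectively.

The rank of the ambient group enters only through Lemma \ref{lem:nielsen},
and it matters. As noted in \cite[\S5]{PP14}, $\F_3$ has a basis
$\{x,y,z\}$ with $a=x$ and $b=y^{-1}zy$, and in this basis
$\langle a^2b^2\rangle$ does not cover $\langle a^2b^2,ab\rangle$.
Accordingly, the commutator $[a,b]=xy^{-1}zyx^{-1}y^{-1}z^{-1}y$ now
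contains $y$ twice with each sign, and the proof of Lemma \ref{lem:bound}
breaks down. For a counterexample in higher rank we refer to
\cite[Thm.~1.4]{Kol21}.

\end{document}
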